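\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,theorem,bm}

\title{\bf On the self-similarity of compact\\ $\bm{p}$-adic analytic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ep}{\hfill $\square$}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\newtheorem{questionx}[theoremx]{Question}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{{\sc Proof:}}{\hfill $\square$}

\usepackage[colorlinks]{hyperref}

\begin{document}

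\maketitle

\begin{abstract}
Let $p$ be a prime and $G$ a compact $p$-adic analytic group with Lie algebra $\g$.
We prove that all open subgroups of $G$ are self-similar if and only if $\g$ has a
$\Z$-grading whose nonpositive part contains no nonzero ideal. The same condition decides
whether $G$ itself is self-similar whenever $G$ stabilizes the ideals of $\g$, as
uniform groups and compact open subgroups of connected algebraic groups do. For arbitrary $G$
we give a criterion in terms of the adjoint action, and we show that $\g$ alone does not suffice.
We also prove that $G$ is virtually solvable if its open subgroups are self-similar of bounded
index, which settles a question of Noseda and Snopce. Finally, for all primes and all dimensions,
we list the torsion-free $p$-adic analytic pro-$p$ groups whose nontrivial closed subgroups
are all self-similar of index $p$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%
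\section{Introduction}

Let $p$ be a prime and $G$ a compact $p$-adic analytic group. This paper determines when $G$
acts self-similarly on a rooted tree. A group is called \emph{self-similar of index $d$}
if it has a faithful self-similar action on the rooted $d$-ary tree that is transitive on
the first level, and \emph{self-similar} if this happens for some $d$. We only use the
algebraic form of this notion. A \emph{virtual endomorphism} of index $d$ is a
homomorphism $\varphi:H\to G$ defined on a subgroup $H$ of index $d$. A subgroup $N$ is
\emph{$\varphi$-invariant} if $N\subseteq H$ and $\varphi(N)\subseteq N$, and $\varphi$ is \emph{simple} if the
only $\varphi$-invariant normal subgroup of $G$ is the trivial one. Self-similarity of index $d$ amounts to the
existence of a simple virtual endomorphism of index $d$; see \cite[Chapter 2]{Nek}.

The $p$-adic theory began with the work of Noseda and Snopce \cite{NS19,NS22a,NS22b}.
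In \cite[Theorem A]{NS23} they showed that the open subgroups of $SL_1(D)$ are not self-similar when $D$ is a
finite dimensional noncommutative division algebra with center $\Q_p$, and they conjectured that the
center may be any $p$-adic field $K$. Weiss Behar and Zalaznik \cite{WZ} proved the conjecture together with a
converse: a compact open subgroup of a simply connected absolutely almost simple $K$-group is self-similar exactly
when the algebraic group is isotropic. Explicit indices for the classical groups were found by
Livramento and Noseda \cite{LN}. The criterion of \cite{WZ} concerns simple Lie algebras.
Our first theorem allows any Lie algebra.

We need three definitions. Let $\g$ be the $\Q_p$-Lie algebra of $G$. We say that $G$ is of \emph{inner type} if
$\Ad(G)$ stabilizes every ideal of $\g$. This is the case if $\g$ is simple, if $G$ is uniform, or if $G$ is open in the
group of points of a connected linear algebraic group over a $p$-adic field (Remark \ref{rinner}).
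A \emph{grading} of $\g$ is a decomposition $\g=\bigoplus_{n\in\Z}\g_n$ with $[\g_m,\g_n]\subseteq\g_{m+n}$;
we write $\g_{\les0}$ and $\g_{>0}$ for the corresponding partial sums.
A minimal ideal $W$ of $\g$ is \emph{anisotropic} if no element of $\g$ acts on $W$ as a nonzero nilpotent operator,
and $\mfr{a}(\g)$ denotes the sum of all anisotropic minimal ideals.

\begin{theoremx}
\label{tgrad}
Let $G$ be a compact $p$-adic analytic group with Lie algebra $\g$. The following are equivalent.
\begin{enumerate}
\item \label{g1} Every open subgroup of $G$ is self-similar.
\item \label{g2} Some open subgroup of $G$ of inner type is self-similar.
\item \label{g3} There is a grading of $\g$ such that $\mfr{a}(\g)\subseteq\g_{>0}$.
\item \label{g4} There is a grading of $\g$ such that $\g_{\les0}$ contains no nonzero ideal of $\g$.
\end{enumerate}
In particular, a group of inner type is self-similar if and only if (\ref{g4}) holds.
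\end{theoremx}

\noindent
Thus the self-similarity of a uniform group depends only on its $\Q_p$-Lie algebra, and it is inherited by open subgroups.
The first item below contains \cite[Theorem A]{NS23} and the main theorem of \cite{WZ}.

\begin{corollaryx}
\label{cspecial}
Let $G$ be a compact $p$-adic analytic group of inner type, with Lie algebra $\g$.
\begin{enumerate}
\item If $\g$ has an ideal isomorphic to $sl_1(D)$, for some finite dimensional noncommutative division
$\Q_p$-algebra $D$, then $G$ is not self-similar. If $\g$ is reductive and has no such ideal, then $G$ is self-similar.
\item If $\g$ is solvable, then $G$ is self-similar if and only if, for some grading, all minimal ideals lie in $\g_{>0}$.
For nilpotent $\g$, this means that the center lies in $\g_{>0}$.
\end{enumerate}
\end{corollaryx}

\noindent
The idea of detecting self-similarity by gradings is due to Mathieu \cite{Mat}, who used gradings of the complexified Malcev
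Lie algebra to characterize the finitely generated torsion-free nilpotent groups that have a faithful self-similar action with dense orbits.
The role of unbounded automorphisms in the simple case was pointed out in \cite{WZ}.

\bigskip

The hypothesis of inner type cannot be dropped from the last sentence of Theorem \ref{tgrad}.
If $D$ is the quaternion division algebra over $\Q_p$, then
$SL_1(D)\times (SL_4(\Z_p)\wr C_2)$ is self-similar, whereas its subgroup
$SL_1(D)\times SL_4(\Z_p)^2$ of index $2$ is not (Remark \ref{rwreath}). A criterion for all compact groups must therefore
involve more than $\g$. For a Lie algebra endomorphism $\alpha$ of $\g$, let $\mfr{b}(G,\alpha)$ be the set of
vectors of $\g$ that have bounded orbit under the monoid generated by $\alpha$ and $\Ad(G)$.

\begin{theoremx}
\label{tgen}
A compact $p$-adic analytic group $G$ is self-similar if and only if $\mfr{b}(G,\alpha)=0$ for some endomorphism $\alpha$ of its
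Lie algebra.
\end{theoremx}

\noindent
These three results are proved in Section \ref{sABC}. Theorem \ref{tgen} is the elementary one, and it is the starting point
for everything else in the paper.

\bigskip

We next consider the index. A profinite group is \emph{hereditarily self-similar of index $d$} if each of its open subgroups is
self-similar of index $d$. It was asked in \cite[Question H]{NS23} whether an unsolvable compact $p$-adic analytic group can have
this property. The closest earlier result is the lower bound of \cite{NS22b} for the indices of unsolvable saturable groups of dimension $3$.
In Section \ref{sD} we prove the following.

\begin{theoremx}
\label{tbdd}
Let $G$ be a compact $p$-adic analytic group. Assume that there is a constant $C$ such that every open subgroup of $G$ is
self-similar of some index at most $C$. Then $G$ is virtually solvable. In particular, a $p$-adic analytic pro-$p$ group that is
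hereditarily self-similar of some index is solvable.
\end{theoremx}

\noindent
Outside the class of pro-$p$ groups the word `virtually' is needed: for $p\ges7$, the group $\Z_p^5\rtimes A_5$ is
hereditarily self-similar of index $p^5$ (Remark \ref{rA5}).

\bigskip

A nontrivial $p$-adic analytic pro-$p$ group is \emph{strongly hereditarily self-similar of index $p$} if each of its nontrivial
closed subgroups is self-similar of index $p$. The torsion-free groups of dimension less than $p$ with this property were
found in \cite[Theorem A]{NS22a} (solvable case) and \cite[Theorem F]{NS23}. The next theorem, proved in Section \ref{sE},
has no restriction on the prime or on the dimension. We denote by $\zeta$ a primitive $p$-th root of unity.

\begin{theoremx}
\label{tshss}
Let $G$ be a nontrivial torsion-free $p$-adic analytic pro-$p$ group. Then $G$ is strongly hereditarily self-similar of
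index $p$ exactly when it is isomorphic to a group in the following list.
\begin{enumerate}
\item \label{s1} $\Z_p^d$, with $d\ges1$.
\item \label{s2} $\Z_p^k\times(\Z_p\ltimes M)$, with $k\ges0$, where $M$ is $\Z_p[\zeta]$ or the group ring $\Z_p[C_p]$, and $1\in\Z_p$
acts on $M$ as multiplication by $\zeta$ or by a generator of $C_p$, respectively.
\item \label{s3} $\Z_p\ltimes\Z_p[\theta]^m$, with $m\ges1$, where $1\in\Z_p$ acts as multiplication by an element
$\theta\in\overline{\Q}_p$ that is not a root of unity and satisfies one of the conditions
 \begin{enumerate}
 \item $\theta\in1+p\Z_p$;
 \item $\theta^{p^k}\in1+p\Z_p^*$ for some $k\ges1$;
 \item $p$ is odd and $\theta^{p^k}\in\zeta(1+p\Z_p)$ for some $k\ges0$.
 \end{enumerate}
\end{enumerate}
\end{theoremx}

\noindent
In dimension less than $p$ only (\ref{s1}) and (\ref{s3}a) occur, and we recover the list of \cite{NS23}.
For every $d\ges p$, the $d$-dimensional group $\Z_p^{d-p}\times(\Z_p\ltimes\Z_p[\zeta])$ appears in (\ref{s2}). It is not uniform,
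because its $p$-th power map is not injective. Hence the classification in \cite[Theorem F]{NS23}, and the equivalence with hereditary
uniformity in \cite[Theorem G]{NS23}, fail in every dimension that is excluded there.

\bigskip

Theorem \ref{tbdd} gives only a necessary condition, and we leave the following open.

\begin{questionx}
For which solvable Lie algebras $\g$ does the hypothesis of Theorem \ref{tbdd} hold?
\end{questionx}

\vspace{3mm}
\noindent
\textbf{Notation.}
Vector spaces and Lie algebras are finite dimensional over $\Q_p$. A lattice in a vector space is the $\Z_p$-span of a basis.
Eigenvalues are taken in $\overline{\Q}_p$, where $|p|=p^{-1}$. An eigenvalue $\lambda$ is \emph{large} if $|\lambda|>1$,
and an operator is \emph{expanding} if all its eigenvalues are large. The closed subgroup generated by $t$ is $\gen{t}$,
and $X^\gamma$ is the set of fixed points of $\gamma$ in $X$.

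%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{tgrad}, Corollary \ref{cspecial}, and Theorem \ref{tgen}}
\label{sABC}

In Section \ref{slin} we read the simplicity of a virtual endomorphism from its differential.
Section \ref{smin} contains the lemmas on minimal ideals that produce the gradings, and Section \ref{spfABC} concludes.

\subsection{Lemmas on virtual endomorphisms}
\label{slin}

Let $G$ be a compact $p$-adic analytic group with Lie algebra $\g$. We use the following standard facts freely;
see \cite[Chapters 1, 4, 8, 9]{DDMS} and \cite[Chapter III, \S7]{Bou}.

\begin{enumerate}
\item $G$ has an open normal uniform pro-$p$ subgroup. Its subgroups of finite index are open, and its virtual endomorphisms
are analytic. Every endomorphism of $\g$ is the differential of a virtual endomorphism.
\item There is a continuous map $\log:G\to\g$ with $\log(g^n)=n\log g$, which vanishes exactly on the elements of finite order.
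We have $\log(ghg^{-1})=\Ad(g)\log h$. If $\varphi:H\to G$ has differential $\alpha$ and $h\in H$, then
$\log\varphi(h)=\alpha(\log h)$ and $\alpha\Ad(h)=\Ad(\varphi(h))\alpha$.
\item If $U$ is an open uniform subgroup, then $\log$ maps $U$ homeomorphically onto a lattice and preserves normalized Haar measure.
Moreover, $\Ad(u)=e^{\ad\log u}$ for $u\in U$.
\item Let $\Lambda$ be a lattice in a subalgebra $\mfr{h}$ of $\g$. For large $n$, the set $\exp(p^n\Lambda)$ is a uniform
subgroup of $G$ with Lie algebra $\mfr{h}$, which $\log$ maps onto $p^n\Lambda$. These subgroups shrink to $1$ as $n\to\infty$.
\end{enumerate}
A torsion-free abelian closed subgroup will be identified with its image under $\log$.

\begin{remark}
\label{rinner}
Uniform groups are of inner type by the third fact. Let $G$ be open in $\mathbf{H}(K)$, where $\mathbf{H}$ is a connected linear algebraic
group over a $p$-adic field $K$. By restriction of scalars we may take $K=\Q_p$. The stabilizer in $\mathbf{H}$ of an ideal
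of $\g$ is an algebraic subgroup with Lie algebra $\g$, so it equals $\mathbf{H}$. Hence $G$ is of inner type.
\end{remark}

\begin{remark}
\label{rslope}
Let $\alpha$ be an operator on a vector space $V$. For a real number $a\ges0$, the sum of the generalized eigenspaces for the
eigenvalues of absolute value $a$ is Galois stable, so it comes from a subspace $V(a)$ of $V$. We have $V=\bigoplus_aV(a)$,
compatibly with invariant subspaces and quotients. The vectors with bounded forward $\alpha$-orbit are those of
$\bigoplus_{a\les1}V(a)$. Indeed, $\alpha$ is integral over $\Z_p$ on this subspace, while $\alpha^{-n}\to0$ on $\bigoplus_{a>1}V(a)$.

If $\alpha$ is an endomorphism of a Lie algebra $\g$, then $[\g(a),\g(b)]\subseteq\g(ab)$. If $\alpha$ is an automorphism,
it follows that the elements of $\g(a)$ are ad-nilpotent for $a\neq1$, and that $\g_n=\g(p^{n/N})$ defines a grading of $\g$ for a
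suitable integer $N\ges1$.
\end{remark}

The set $\mfr{b}(G,\alpha)$ is a subspace invariant under $\alpha$ and $\Ad(G)$; in particular, it is an ideal.
As $\Ad(G)$ is compact, $\mfr{b}(G,\alpha)$ contains every $\Ad(G)$-invariant subspace of $\ker\alpha$.

\begin{lemma}
\label{llin}
Let $\varphi:H\to G$ be a virtual endomorphism with differential $\alpha$.
\begin{enumerate}
\item If $\varphi$ is simple, then $\mfr{b}(G,\alpha)=0$.
\item If $\mfr{b}(G,\alpha)=0$, then every $\varphi$-invariant normal subgroup of $G$ is a torsion group.
If in addition $H$ is torsion free, then $\varphi$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\mfr{b}=\mfr{b}(G,\alpha)$ is nonzero. The orbits of the vectors of a basis of $\mfr{b}$ span over $\Z_p$ a lattice $\Lambda$ in $\mfr{b}$,
which is mapped into itself by $\alpha$ and by $\Ad(G)$. Take an open normal uniform subgroup $U$ of $G$. For large $n$, the set
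$X=\{u\in U:\log u\in p^n\Lambda\}$ lies in the open subgroup $\varphi^{-1}(U)$ of $H$. Then $\varphi(X)\subseteq X$, and $X$ is stable
under conjugation by $G$. So $X$ generates a nontrivial $\varphi$-invariant normal subgroup.

(2) If $N$ is normal and $\varphi$-invariant, then $\log N$ is mapped into itself by $\alpha$ and $\Ad(G)$. It lies in the compact
set $\log G$, so $\log N\subseteq\mfr{b}(G,\alpha)=0$.
\end{proof}

\subsection{Lemmas on minimal ideals}
\label{smin}

The first lemma replaces the compactness of the automorphism group of $sl_1(D)$, on which the arguments of \cite{NS23,WZ} rest.

\begin{lemma}
\label{lcpt}
Let $W$ be a nonzero vector space, and let $\mfr{l}$ be a subspace of $\mathrm{End}(W)$ that acts irreducibly and contains no nonzero
nilpotent operator. Then the group
$$N=\{u\in GL(W):\ u\mfr{l}u^{-1}=\mfr{l},\ |\det u|=1\}$$
is bounded.
\end{lemma}

\begin{proof}
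Fix a basis of $W$. Let $\|x\|$ be the maximum of the absolute values of the entries of $x$, and $\rho(x)$ that of its eigenvalues.
The function $\rho$ is continuous and does not vanish on the compact set $\{x\in\mfr{l}:\|x\|=1\}$. By homogeneity, there is a
constant $C$ with $\|x\|\les C\rho(x)$ on $\mfr{l}$. Therefore $\|uxu^{-1}\|\les C\rho(x)$ for $u\in N$ and $x\in\mfr{l}$.

Suppose that $u_n\in N$ and $\|u_n\|\to\infty$. Choose scalars $c_n$ with $\|c_nu_n\|=1$, so that $c_n\to0$. Along a subsequence,
$c_nu_n$ tends to an operator $u\neq0$ with $\det u=0$, and $u_nxu_n^{-1}$ has a limit $\sigma(x)$ for each $x\in\mfr{l}$.
Then $ux=\sigma(x)u$. So $\ker u$ is a nonzero proper $\mfr{l}$-invariant subspace, which is impossible.
\end{proof}

\begin{lemma}
\label{lexp}
Let $G$ be of inner type, and let $\alpha$ be an endomorphism of $\g$ with $\mfr{b}(G,\alpha)=0$.
Then $\alpha$ is an automorphism, and it is expanding on $\mfr{a}(\g)$.
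\end{lemma}

\begin{proof}
The ideal $\ker\alpha$ is $\Ad(G)$-invariant, so it lies in $\mfr{b}(G,\alpha)=0$. Thus $\alpha$ is an automorphism.
It permutes the ideals of $\g$ and stabilizes $\mfr{a}(\g)$.

Let $\Gamma$ be the group generated by the compact groups $\alpha^i\Ad(G)\alpha^{-i}$, $i\in\Z$. It stabilizes every ideal.
Let $W$ be an anisotropic minimal ideal, and let $\mfr{l}=\{\ad x|_W:x\in\g\}$. For $\gamma\in\Gamma$, the restriction $\gamma|_W$
normalizes $\mfr{l}$, because $\gamma$ is an automorphism. Also $|\det\gamma|_W|=1$, because this holds on each of the
compact groups that generate $\Gamma$. By Lemma \ref{lcpt}, $\Gamma$ acts boundedly on $W$, and hence on $\mfr{a}(\g)$.

Every element of the monoid generated by $\alpha$ and $\Ad(G)$ has the form $\gamma\alpha^n$, with $\gamma\in\Gamma$ and $n\ges0$.
So a vector of $\mfr{a}(\g)$ with bounded $\alpha$-orbit lies in $\mfr{b}(G,\alpha)=0$. Now apply Remark \ref{rslope}.
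\end{proof}

\bigskip

We call a simple Lie algebra \emph{isotropic} if it has a nonzero ad-nilpotent element. The other simple $\Q_p$-Lie algebras are
precisely the algebras $sl_1(D)$, with $D$ a finite dimensional noncommutative division $\Q_p$-algebra;
see \cite[Section 4]{NS23} and the references there.

\begin{lemma}
\label{laniso}
Let $\mfr{s}$ be a Levi subalgebra of $\g$. A minimal ideal $W$ of $\g$ that is centralized by all isotropic simple factors
of $\mfr{s}$ is anisotropic.
\end{lemma}

\begin{proof}
Since $W$ is an irreducible $\g$-module, the radical of $\g$ acts on it by semisimple operators that commute with the action of $\g$
\cite[Chapter I, \S6.5, Theorem 4]{Bou}. By the Jordan decomposition, the sum of the nonisotropic factors of $\mfr{s}$ consists of semisimple
elements, so all elements of $\mfr{s}$ act semisimply on $W$. Hence every element of $\g$ acts on $W$ as a sum of two commuting
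semisimple operators, and such a sum is semisimple.
\end{proof}

\begin{lemma}
\label{ltwist}
If $\g$ has a grading with $\mfr{a}(\g)\subseteq\g_{>0}$, then it has a grading $\g=\bigoplus\g'_n$ such that $\g'_{\les0}$
contains no nonzero ideal of $\g$.
\end{lemma}

\begin{proof}
Let $\delta$ be the derivation that is multiplication by $n$ on $\g_n$. By a theorem of Mostow \cite{Mos}, in characteristic zero a
completely reducible group of automorphisms of a Lie algebra stabilizes some Levi subalgebra. Apply this to the group generated by the
automorphism that is multiplication by $p^n$ on $\g_n$. We obtain a Levi subalgebra $\mfr{s}$ with $\delta(\mfr{s})\subseteq\mfr{s}$, and there is
$h_0\in\mfr{s}$ with $\delta=\ad h_0$ on $\mfr{s}$.

Let $\mfr{s}_1,\dots,\mfr{s}_r$ be the isotropic simple factors of $\mfr{s}$. Define $h_i\in\mfr{s}_i$ to be the component of $h_0$ in
$\mfr{s}_i$ if this is nonzero, and otherwise the neutral element of an $sl_2$-triple of $\mfr{s}_i$, which exists by the
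Jacobson--Morozov theorem. Put $h=h_1+\dots+h_r$. Then $\delta(h)=[h_0,h]=0$, so $\ad h$ commutes with $\delta$.
On $\mfr{s}$, the operator $\ad h$ is diagonalizable with integer eigenvalues. The weights of an $\mfr{s}$-module are rational
combinations of roots, so $\ad h$ is diagonalizable on $\g$ with rational eigenvalues. After multiplying $h$ by a positive integer,
we may assume that these eigenvalues are integers, and that $n+k>0$ whenever $\g_n\neq0$ and $k$ is a positive eigenvalue.

Let $\g'_n$ be the $n$-eigenspace of the derivation $\delta+\ad h$. This defines a grading, and $\ad h$ has no positive eigenvalue on
$\g'_{\les0}$. Suppose that $\g'_{\les0}$ contains a minimal ideal $W$. The trace of $\ad h$ on $W$ is zero, since
$h\in[\mfr{s},\mfr{s}]$. Hence $h$ centralizes $W$. The centralizer of $W$ in $\mfr{s}$ is an ideal of $\mfr{s}$, so it contains
$\mfr{s}_1,\dots,\mfr{s}_r$. By Lemma \ref{laniso}, $W\subseteq\mfr{a}(\g)$. But then
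$W\subseteq\g_{>0}\cap\ker(\ad h)\subseteq\g'_{>0}$, a contradiction.
\end{proof}

\subsection{Proof of the theorems}
\label{spfABC}

\textbf{Proof of Theorem \ref{tgen}}.
Every endomorphism of $\g$ is the differential of a virtual endomorphism, whose domain may be shrunk to be torsion free.
So the theorem follows from Lemma \ref{llin}. \ep

\bigskip
\noindent
\textbf{Proof of Theorem \ref{tgrad}}.
We have (\ref{g1})$\Rightarrow$(\ref{g2}) because uniform groups are of inner type.
If (\ref{g2}) holds, Theorem \ref{tgen} and Lemma \ref{lexp} give an automorphism of $\g$ that is expanding on $\mfr{a}(\g)$, and the grading
attached to it in Remark \ref{rslope} satisfies (\ref{g3}).
The implication (\ref{g3})$\Rightarrow$(\ref{g4}) is Lemma \ref{ltwist}.
Finally, assume (\ref{g4}), and let $\alpha$ be multiplication by $p^{-n}$ on $\g_n$. For any open subgroup $G'$ of $G$, the ideal
$\mfr{b}(G',\alpha)$ lies in $\g_{\les0}$, so it is zero. By Theorem \ref{tgen}, $G'$ is self-similar. \ep

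\bigskip
\noindent
\textbf{Proof of Corollary \ref{cspecial}}.
(1) Let $J$ be the sum of the ideals of $\g$ of the form $sl_1(D)$. Since $\g$ acts on each of them by inner derivations,
$J\subseteq\mfr{a}(\g)$. An automorphism of $\g$ stabilizes $J$ and preserves its Killing form, so it has determinant $\pm1$ on $J$.
If $J\neq0$, Lemma \ref{lexp} and Theorem \ref{tgen} show that $G$ is not self-similar. If $\g$ is reductive and $J=0$, then $\mfr{a}(\g)$
is the center. Placing the center in degree $1$ and $[\g,\g]$ in degree $0$ gives condition (\ref{g3}) of Theorem \ref{tgrad}.

(2) By Lemma \ref{laniso}, all minimal ideals of a solvable Lie algebra are anisotropic. Those of a nilpotent Lie algebra are the central lines. \ep

\begin{remark}
\label{rwreath}
Let $D$ be the quaternion division algebra over $\Q_p$, and let $G=SL_1(D)\times(SL_4(\Z_p)\wr C_2)$, so that
$\g=sl_1(D)\oplus sl_4(\Q_p)\oplus sl_4(\Q_p)$. Left multiplication on $D$ gives an embedding $\iota:sl_1(D)\to sl_4(\Q_p)$.
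Let $\beta$ be conjugation by $\mathrm{diag}(p,1,1,1)$, and define
$$\alpha(x,y,z)=(0,\iota(x),\beta(y)).$$
The ideal $\mfr{b}(G,\alpha)$ is a sum of simple factors of $\g$. Let $\sigma\in\Ad(G)$ be the exchange of the last two factors.
As $\sigma\alpha(0,y,0)=(0,\beta(y),0)$, the second factor is not in $\mfr{b}(G,\alpha)$. Neither are the third and the first,
which $\sigma$ and $\alpha$, respectively, embed in the second. So $G$ is self-similar. Its subgroup $SL_1(D)\times SL_4(\Z_p)^2$ is of
inner type, and it is not self-similar by Corollary \ref{cspecial}. Wreath products are used in a similar way, to merge several
virtual endomorphisms into one, in \cite{DSS}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{tbdd}}
\label{sD}

We will apply the following lemma to a sequence of lattices that collapses onto a plane, and pass to the limit.

\begin{lemma}
\label{llattice}
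Let $G$ be a compact $p$-adic analytic group and $c\ges0$ an integer. Assume that every open subgroup of $G$ is self-similar of
some index at most $p^c$. Then, for every lattice $\Lambda$ in $\g$, there is an automorphism $\alpha$ of $\g$ with the following properties.
\begin{enumerate}
\item \label{la} $[\Lambda:\Lambda\cap\alpha^{-1}\Lambda]\les p^c$; in particular, $\alpha\Lambda\subseteq p^{-c}\Lambda$.
\item \label{lb} $\alpha$ has a large eigenvalue on every nonzero $\alpha$-invariant ideal of $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim\g$. Take $L=p^n\Lambda$, with $n$ so large that $U=\exp L$ is an open uniform subgroup and
$(\Ad(u)-1)\Lambda\subseteq p^{cd}\Lambda$ for all $u\in U$. Let $\varphi:H\to U$ be a simple virtual endomorphism of $U$ of index at most $p^c$,
and let $\alpha$ be its differential. By Lemmas \ref{llin} and \ref{lexp}, $\mfr{b}(U,\alpha)=0$ and $\alpha$ is an automorphism.
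Since $\log H\subseteq L\cap\alpha^{-1}L$, a comparison of Haar measures gives (\ref{la}).

Let $I$ be an $\alpha$-invariant ideal on which $\alpha$ has no large eigenvalue, and put $\Lambda'=\sum_{0\les i<d}\alpha^i(\Lambda\cap I)$.
By the Cayley--Hamilton theorem, $\alpha\Lambda'\subseteq\Lambda'$. Moreover, $\Lambda'\subseteq p^{-cd}\Lambda$ and $\Ad(U)$ stabilizes $I$, so
$(\Ad(u)-1)\Lambda'\subseteq\Lambda\cap I\subseteq\Lambda'$ for $u\in U$. Hence $I\subseteq\mfr{b}(U,\alpha)=0$.
\end{proof}

\begin{lemma}
\label{lplane}
A nonzero semisimple Lie algebra $\mfr{s}$ is generated by a $2$-dimensional subspace that contains no nonzero ad-nilpotent element.
\end{lemma}

\begin{proof}
An ad-nilpotent element is isotropic for the Killing form $\kappa$, so it suffices to find a generating plane on which $\kappa$ is anisotropic.
We first check that anisotropic planes exist. This is clear if $\kappa$ is anisotropic. Otherwise $\mfr{s}$ contains a hyperbolic plane,
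and since $\dim\mfr{s}\ges3$ there is a vector $y$ orthogonal to it with $\kappa(y,y)\neq0$. Choose $x$ in the hyperbolic plane such that
$-\kappa(x,x)\kappa(y,y)$ is not a square. Then $x$ and $y$ span an anisotropic plane.

Thus the pairs that span an anisotropic plane form a nonempty subset of $\mfr{s}\times\mfr{s}$, which is open in the $p$-adic topology.
Over an algebraically closed field of characteristic zero, a semisimple Lie algebra is generated by two elements \cite{Kur}.
So the generating pairs form a nonempty Zariski open subset of $\mfr{s}\times\mfr{s}$, which is $p$-adically dense. The two sets meet.
\end{proof}

\bigskip
\noindent
\textbf{Proof of Theorem \ref{tbdd}}.
Fix $c$ with $p^c\ges C$. It is enough to show that $\g$ is solvable, since then an open uniform subgroup of $G$ is solvable;
the last assertion follows because finite $p$-groups are solvable.
Suppose that $\g$ has a Levi subalgebra $\mfr{s}\neq0$. Let $\mfr{r}$ be the radical of $\g$, $\mfr{n}$ the nilradical, and $Z$ the center
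of $\mfr{n}$. Note that $Z=0$ only if $\mfr{r}=0$. Let $x,y$ be a basis of a plane in $\mfr{s}$ as in Lemma \ref{lplane}.

We first perturb this plane. If $Z=0$, put $z_1=z_2=0$. Otherwise, choose $(z_1,z_2)\in Z\times Z$ outside the proper subspace
$\{([x,z],[y,z]):z\in Z\}$. Let $P$ be the span of $u_1=x+z_1$ and $u_2=y+z_2$, and let $\mfr{h}\subseteq\mfr{s}\oplus Z$ be the
subalgebra generated by $P$. It projects onto $\mfr{s}$, so $\g=\mfr{h}+\mfr{r}$. If $Z\neq0$, then $\mfr{h}\cap Z\neq0$. Otherwise
$\mfr{h}$ would be the graph of a $1$-cocycle $\mfr{s}\to Z$. By Whitehead's lemma this cocycle would have the form $w\mapsto[w,z]$, contrary to the
choice of $(z_1,z_2)$.

Extend $u_1,u_2$ to a basis of a complement of $\mfr{r}$, add a basis of $\mfr{r}$, and let $\Lambda_0$ be the lattice spanned by these vectors. Define
$$\Lambda_m=\Z_pu_1+\Z_pu_2+p^m\Lambda_0\qquad(m\ges1),$$
and let $\alpha_m$ be the automorphism given by Lemma \ref{llattice} for $\Lambda_m$. Since $\alpha_m$ stabilizes $\mfr{r}$ and
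$\Lambda_m\cap\mfr{r}=p^m(\Lambda_0\cap\mfr{r})$, we have
$$\alpha_m(u_i)\in p^{-c}\Lambda_m\qquad\mbox{and}\qquad\alpha_m(\Lambda_0\cap\mfr{r})\subseteq p^{-c}\Lambda_0.$$
The $\alpha_m$ respect brackets, so the first relation bounds them on $\mfr{h}$. The second bounds them on $\mfr{r}$.
Passing to a subsequence, we may assume that they converge to an endomorphism $\alpha$ of $\g$. By the first relation,
$\alpha(P)\subseteq P$. Also, $\alpha$ maps $\mfr{r}$ and $Z$ into themselves.

The map induced by $\alpha$ on $\g/\mfr{r}\simeq\mfr{s}$ preserves the Killing form, so it is an automorphism.
It stabilizes the image of $P$, which is a plane without nonzero ad-nilpotent elements. By Remark \ref{rslope}, the eigenvalues of $\alpha$ on
$P$, and therefore on $\mfr{h}$, have absolute value $1$. Consequently:
\begin{itemize}
\item all eigenvalues of $\alpha$ on $\g/\mfr{r}$ have absolute value $1$;
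\item if $Z\neq0$, some eigenvalue of $\alpha$ on $Z$ has absolute value $1$.
\end{itemize}
By continuity of roots, both statements hold for $\alpha_m$ with $m$ large. Fix such an $m$, and let $\g=\bigoplus_a\g(a)$ be the
decomposition attached to $\alpha_m$.

If $\mfr{r}=0$, the first statement contradicts Lemma \ref{llattice}(\ref{lb}). Let $\mfr{r}\neq0$. For $a\neq1$, the space $\g(a)$ lies in
$\mfr{r}$ and consists of ad-nilpotent elements, so it lies in $\mfr{n}$ \cite[Chapter I, \S5.3]{Bou}. Hence $\g=\g(1)+\mfr{n}$.
The nonzero subspace $Z\cap\g(1)$ is normalized by $\g(1)$ and centralized by $\mfr{n}$. It is thus an $\alpha_m$-invariant ideal
with no large eigenvalue, and Lemma \ref{llattice}(\ref{lb}) is contradicted again. \ep

\begin{remark}
\label{rA5}
Let $p\ges7$, and let $A_5$ permute the coordinates of $\Z_p^5$. By the Schur--Zassenhaus theorem, an open subgroup of
$\Z_p^5\rtimes A_5$ has the form $T\rtimes F$, where $T\simeq\Z_p^5$ and the finite group $F$ acts faithfully on $T$.
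The map $(pv,f)\mapsto(v,f)$ is a virtual endomorphism of index $p^5$ with differential $p^{-1}$. By Lemma \ref{llin}, an invariant normal
subgroup is torsion, so it meets $T$ trivially. It then centralizes $T$, so it lies in $T$ and is trivial.
Hence $\Z_p^5\rtimes A_5$ is hereditarily self-similar of index $p^5$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{tshss}}
\label{sE}

After some linear algebra, we show in Section \ref{slie} that only two kinds of Lie algebras can occur. The corresponding groups are
determined in Sections \ref{sab} and \ref{snonab}. In these three sections, $G$ is a nontrivial torsion-free $p$-adic analytic pro-$p$ group
that is strongly hereditarily self-similar of index $p$. The converse is proved in Section \ref{spfE}.

\subsection{Lemmas on lattices}

For an invertible operator $\alpha$ on a vector space $V$, let $s(\alpha)$ be the product of the absolute values of its large eigenvalues,
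counted with multiplicity. This is the scale of $\alpha$ in the sense of Willis; see \cite{Glo}.

\begin{lemma}
\label{lindex}
Let $\Lambda$ be a lattice in $V\neq0$, and assume that $[\Lambda:\Lambda\cap\alpha^{-1}\Lambda]\les p$.
\begin{enumerate}
\item The same inequality holds for the lattice $\Lambda\cap W$ in any $\alpha$-invariant subspace $W$.
\item If $\alpha$ is expanding, then $\alpha^{-1}\Lambda\subseteq\Lambda$ and the characteristic polynomial of $\alpha^{-1}$ is Eisenstein.
\item In any case, $s(\alpha)\les p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the quotient attached to $\Lambda\cap W$ embeds in $\Lambda/(\Lambda\cap\alpha^{-1}\Lambda)$. For (2), comparing volumes gives
$$[\Lambda:\Lambda\cap\alpha^{-1}\Lambda]=|\det\alpha|\cdot[\alpha^{-1}\Lambda:\Lambda\cap\alpha^{-1}\Lambda].$$
As $|\det\alpha|\ges p$, we get $|\det\alpha|=p$ and $\alpha^{-1}\Lambda\subseteq\Lambda$. The eigenvalues of $\alpha^{-1}$ have positive valuation
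and their product has valuation $1$, so the polynomial is Eisenstein. For (3), apply (1) and (2) to $W=\bigoplus_{a>1}V(a)$, if this is nonzero.
\end{proof}

\begin{remark}
\label{rshift}
We recall a standard construction, a variant of the adding machine. Let $O$ be the ring of integers of a finite totally ramified extension of $\Q_p$,
with uniformizer $\pi$, and let $T$ be a free $O$-module with basis $e_1,\dots,e_m$, where $m\ges1$. Define an $O$-linear operator $\beta$ on $T\otimes\Q_p$ by
$\beta e_i=e_{i+1}$ for $i<m$ and $\beta e_m=\pi^{-1}e_1$. Then $\beta$ is expanding, since $\beta^m=\pi^{-1}$. The submodule $\beta^{-1}T$ has basis
$e_1,\dots,e_{m-1},\pi e_m$, so it has index $p$ in $T$. When $O=\Z_p$, every subgroup of index $p$ in $T$ arises in this way from some basis.
\end{remark}

\subsection{The Lie algebra}
\label{slie}

For $p\ges5$, a counterpart of the next lemma for Lie lattices is \cite[Theorem E]{NS23}, which builds on \cite{NS22a}.
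The proof below works for all $p$.

\begin{lemma}
\label{lliealg}
Either $\g$ is abelian, or $\g=\Q_px\oplus V$, where $V\neq0$ is an abelian ideal on which $\ad x$ is the identity.
\end{lemma}

\begin{proof}
We claim that if $x\in\g$ normalizes an abelian subalgebra $V$, then $A=\ad x|_V$ is scalar. Suppose not, and take $V$ minimal for the given $x$.
Then either $V$ is irreducible under $A$ and $\dim V\ges2$, or $\dim V=2$ and the eigenvalues of $A$ lie in $\Q_p$.
In both cases $A$ has a cyclic vector $v$. The subalgebra $\mfr{h}=\Q_px\oplus V$ is the Lie algebra of a closed subgroup of $G$, to which
Lemma \ref{llattice} applies with $c=1$. Fix a lattice $\Lambda_0$ in $V$, and let $\alpha_m$ be the automorphism of $\mfr{h}$ that the lemma gives for the lattice
$\Z_px\oplus(\Z_pv+p^m\Lambda_0)$.

Assume first that $A$ is singular, so that $\dim V=2$. If $A$ is not nilpotent, then $[\mfr{h},\mfr{h}]$ and the center of $\mfr{h}$ are distinct lines.
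They are $\alpha_m$-invariant ideals, so each carries a large eigenvalue in $\Q_p$. If $A$ is nilpotent, then $\mfr{h}$ is the Heisenberg algebra. The eigenvalue
of $\alpha_m$ on the center is large, and it equals the determinant of $\alpha_m$ on the quotient by the center.
In both cases $s(\alpha_m)\ges p^2$, against Lemma \ref{lindex}.

Assume now that $A$ is invertible. Then $V=[\mfr{h},\mfr{h}]$ is $\alpha_m$-invariant. Put $\beta_m=\alpha_m|_V$ and $e=\dim V$, and write
$\alpha_m(x)\in\varepsilon_mx+V$. We have $\beta_mA=\varepsilon_mA\beta_m$, and taking determinants gives $\varepsilon_m^e=1$.
So $\beta_m^e$ commutes with $A$. Therefore the subspaces $V(a)$ attached to $\beta_m$ are $A$-invariant, that is, they are ideals of $\mfr{h}$.
By Lemma \ref{llattice}(\ref{lb}), $\beta_m$ is expanding. By Lemma \ref{lindex}, the characteristic polynomial of $\beta_m^{-1}$ is Eisenstein and
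$$\beta_m^{-1}v\in\Z_pv+p^m\Lambda_0.$$
Since $\beta_m^{-1}A^iv=\varepsilon_m^{-i}A^i\beta_m^{-1}v$, the sequence $(\beta_m^{-1})$ is bounded. A limit point has $v$ as an eigenvector, with
eigenvalue in $\Z_p$, yet its characteristic polynomial is Eisenstein of degree $e\ges2$. This contradiction proves the claim.

By Theorem \ref{tbdd}, $\g$ is solvable. Let $\mfr{n}$ be its nilradical. If $\mfr{n}$ were not abelian, we could take $y$ in its second center and
$x\in\mfr{n}$ with $[x,y]\neq0$, and the span of $y$ and $[x,y]$ would violate the claim. So $\mfr{n}$ is abelian, and by the claim $\g$ acts on it through a linear form.
The kernel of this form is a nilpotent ideal, because $[\g,\g]\subseteq\mfr{n}$, so it equals $\mfr{n}$. The lemma follows, with $V=\mfr{n}$.
\end{proof}

\subsection{The case where $\g$ is abelian}
\label{sab}

\begin{remark}
\label{rschur}
Let $K$ be a torsion-free $p$-adic analytic pro-$p$ group with abelian Lie algebra, and let $T$ be the kernel of its adjoint representation.
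An open normal uniform subgroup of $K$ lies in the center of $T$. By Schur's theorem $[T,T]$ is finite, so $T$ is an open abelian subgroup of $K$.
\end{remark}

\begin{lemma}
\label{lab}
If $\g$ is abelian, then $G$ is as in item (\ref{s1}) or item (\ref{s2}) of Theorem \ref{tshss}.
\end{lemma}

\begin{proof}
Let $T=\ker\Ad$, regarded as a lattice in $\g$, and let $F=\Ad(G)\simeq G/T$, a finite $p$-group.
Let $\gamma=\Ad(t)\in F$ have order $p$. The space $V'=(\gamma-1)\g$ is a sum of copies of the $\gen{\gamma}$-module $\Q_p(\zeta)$.
We claim that there is only one copy.

Put $T'=(\gamma-1)T$, $S=\gen{t}\ltimes T'$, and $S_0=\gen{t^p}\times T'$. The Lie algebra of $S$ is $\Q_pe\oplus V'$, where $e=\log t$.
An element $s\in S\setminus S_0$ has the form $t^av$, with $a\in\Z_p^*$ and $v\in T'$. Since $N=1+\gamma+\dots+\gamma^{p-1}$ kills $T'$, we have
$s^p=t^{ap}$. Thus $\log s=ae$. Moreover, $\Ad(s)-1$ has kernel $\Q_pe$ and image $V'$ on the Lie algebra of $S$.
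Let $\varphi:H\to S$ be a simple virtual endomorphism of $S$ of index $p$, with differential $\alpha$, so that $\mfr{b}(S,\alpha)=0$.

Suppose that there is $h\in H\setminus S_0$. If $\varphi(h)\in S_0$, then $\alpha\Ad(h)=\alpha$, so $\alpha(V')=0$ and $V'\subseteq\mfr{b}(S,\alpha)$.
If $\varphi(h)\notin S_0$, then $\alpha e\in\Z_p^*e$, so $e\in\mfr{b}(S,\alpha)$. Both are impossible, and hence $H=S_0$.
By simplicity, there is $h\in S_0$ with $\varphi(h)\notin S_0$. From $\alpha=\Ad(\varphi(h))\alpha$ we see that $\alpha$ takes values in $\Q_pe$.
The subspace
$$\{v\in V':\alpha\gamma^iv=0\mbox{ for }0\les i\les p-2\}$$
is $\gamma$-invariant and killed by $\alpha$, so it is zero. Its codimension in $V'$ is at most $p-1$, and the claim follows.

The claim forces $|F|\les p$. Indeed, if $F$ contained an element of order $p^2$, then $\g$ would contain the faithful irreducible representation of $C_{p^2}$,
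whose restriction to $C_p$ is a sum of $p$ copies of $\Q_p(\zeta)$. If $F$ contained $C_p\times C_p$, then $\g$ would contain two nontrivial irreducible representations
of this group with different kernels, and an element outside both kernels would violate the claim.

If $F=1$, we are in item (\ref{s1}). Let $F=\gen{\gamma}$ have order $p$, with $\gamma=\Ad(t)$. Every $\Z_p[C_p]$-lattice is a direct sum of copies of
$\Z_p$, $\Z_p[\zeta]$, and $\Z_p[C_p]$ \cite{HR}. By the claim, $T=T_0\oplus M$, where $\gamma$ is trivial on $T_0$ and $M$ is $\Z_p[\zeta]$ or $\Z_p[C_p]$.
We have $t^p\in T^\gamma=T_0\oplus NM$. Replacing $t$ by $tw$, with $w\in T$, adds $Nw$ to $t^p$. So we may assume that $t^p\in T_0$.
For the same reason $t^p\notin NT_0=pT_0$, as $G$ is torsion free. Thus $t^p$ belongs to a basis of $T_0$. The other vectors of this basis span a
central subgroup $\Z_p^k$, and $G=\Z_p^k\times(\gen{t}\ltimes M)$.
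\end{proof}

\subsection{The case where $\g$ is not abelian}
\label{snonab}

Let $\g=\Q_px\oplus V$ be as in Lemma \ref{lliealg}. For $g\in G$, let $\chi(g)\in\Q_p$ be the scalar by which $\ad\log g$ acts on $V$. Then
$$\chi(g)=(\dim V)^{-1}\log\det(\Ad(g)|_V).$$
Indeed, an element $u$ of an open uniform subgroup acts on $V$ as the scalar $e^{\chi(u)}$, and the general case follows by taking powers.
So $\chi$ is a continuous homomorphism with image isomorphic to $\Z_p$. Its kernel $K$ has Lie algebra $V$, and $G=\gen{t}\ltimes K$ for some $t$.

\begin{lemma}
\label{lfield}
Let $t'\in G\setminus K$ normalize a nontrivial abelian closed subgroup $T'$ of $K$. Let $V'$ be the Lie algebra of $T'$, and let $\eta=\Ad(t')|_{V'}$.
Then $\Q_p[\eta]$ is a field, and $T'$ is stable under its ring of integers.
\end{lemma}

\begin{proof}
Let $S=\gen{t'}\ltimes T'$, and let $\varphi:H\to S$ be a simple virtual endomorphism of index $p$, with differential $\alpha$.
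The derived algebra of the Lie algebra of $S$ is $V'$, so $\alpha$ restricts to an operator $\beta$ on $V'$. We have $\beta\neq0$, because
$\mfr{b}(S,\alpha)=0$. Applying $\alpha$ to $[\log h,v]=\chi(h)v$, for a vector $v\in V'$ with $\beta v\neq0$, we get $\chi(\varphi(h))=\chi(h)$ for all $h\in H$.

If $H$ contained $T'$, then $H=\{s\in S:\chi(s)\in p\chi(S)\}$ would be normal and $\varphi$-invariant. Hence $HT'=S$, and $H\cap T'$ has index $p$ in $T'$.
As $T'$ is the kernel of $\chi$ on $S$, we have $\beta(H\cap T')\subseteq T'$. Take $h\in H\cap t'T'$. Then $\varphi(h)\in t'T'$ as well, so $\beta$ commutes with $\eta$,
and thus with the compact group $\Ad(S)|_{V'}$. It follows that a vector of $V'$ with bounded $\beta$-orbit lies in $\mfr{b}(S,\alpha)=0$. So $\beta$ is expanding.

By Lemma \ref{lindex}, $\beta^{-1}$ maps $T'$ into itself and has an Eisenstein characteristic polynomial. Therefore $E=\Q_p[\beta^{-1}]$ is a field, its ring of
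integers $\Z_p[\beta^{-1}]$ stabilizes $T'$, and $\dim_EV'=1$. Since $\eta$ is $E$-linear, it belongs to $E$.
\end{proof}

\begin{lemma}
\label{lnonab}
If $\g$ is not abelian, then $G$ is as in item (\ref{s3}) of Theorem \ref{tshss}.
\end{lemma}

\begin{proof}
Let $T$ be the kernel of the action of $K$ on $V$. It is normal in $G$, and it is abelian and open in $K$ by Remark \ref{rschur}.
Suppose that $s\in K\setminus T$. The operator $\Ad(s)|_V\neq1$ fixes $\log s\neq0$, so it is not scalar. Take $u\notin K$ in an open uniform subgroup of $G$.
Then $\Ad(us)|_V$ is not scalar and has the eigenvalue $e^{\chi(u)}\in\Q_p$, against Lemma \ref{lfield}. Hence $K=T$.

Let $\theta=\Ad(t)|_V$. By Lemma \ref{lfield}, $\Q_p[\theta]$ is a field, which we embed in $\overline{\Q}_p$. Fix $v\in T\setminus\{0\}$ and $i\ges0$, and apply the same lemma to
$t'=t^{p^i}$ and $T'=\Z_p[\theta^{p^i}]v$. We find that $\Z_p[\theta^{p^i}]$ is the ring of integers of $\Q_p(\theta^{p^i})$.
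In particular, $T$ is free over $\Z_p[\theta]$.

For large $i$ we have $\theta^{p^i}=e^{p^i\chi(t)}\in1+p\Z_p$, with $\chi(t)\neq0$. So $|\theta-1|<1$, and $\theta$ is not a root of unity.
If $\theta\in\Z_p$, then (a) holds. Otherwise, let $\eta$ be the last of the powers $\theta^{p^i}$ that is not in $\Z_p$, and put $\nu=\eta^p\in1+p\Z_p$.
If $\nu\notin1+p^2\Z_p$, then (b) holds. Let $\nu\in1+p^2\Z_p$. Then $p$ is odd, since for $p=2$ the element $(1+\eta)/2$ would be integral without belonging to
$\Z_2[\eta]$. Hence $\nu=\lambda^p$ with $\lambda\in1+p\Z_p$, and $\eta/\lambda$ is a primitive $p$-th root of unity. After changing the embedding, this root is $\zeta$, and (c) holds.
\end{proof}

\subsection{Proof of the theorem}
\label{spfE}

\textbf{Proof of Theorem \ref{tshss}}.
Lemmas \ref{lliealg}, \ref{lab}, and \ref{lnonab} show that the list is complete. It remains to prove that every nontrivial closed subgroup $S$ of a listed group
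is self-similar of index $p$. By Lemma \ref{llin}, it suffices to find a virtual endomorphism of $S$ of index $p$ whose differential $\alpha$ satisfies
$\mfr{b}:=\mfr{b}(S,\alpha)=0$. If $S$ is abelian, Remark \ref{rshift} with $O=\Z_p$ provides one. We assume that $S$ is not abelian, and we consider two cases.

\begin{enumerate}
\item
Let $S$ lie in a group of item (\ref{s2}). Then $S$ has an abelian normal subgroup $T$ of index $p$, and $[S,S]$ has dimension at most $p-1$.
Take $t\in S\setminus T$, and let $\gamma=\Ad(t)$ act on $V=T\otimes\Q_p$. We have $V=V^\gamma\oplus V'$, where $V'=(\gamma-1)V$ is nonzero of dimension at most $p-1$,
hence irreducible. The group $A=\gen{t}T^\gamma$ is torsion free and abelian, and it contains $T^\gamma$ with index $p$. By Remark \ref{rshift}, there is an expanding operator
$\beta$ on $V^\gamma$ with $\beta(T^\gamma)=A$.

As a $\Z_p$-module, $T^\gamma$ is a proper direct summand of $T$. So $\beta$ extends in infinitely many ways to a homomorphism $\varphi:T\to A\subseteq S$.
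At most one extension has a differential that vanishes on $V'$, and we choose another. Since $\mfr{b}$ is $\gamma$-invariant,
$\mfr{b}=(\mfr{b}\cap V^\gamma)\oplus(\mfr{b}\cap V')$. The first summand is zero, because $\beta$ is expanding. If the second were nonzero, it would be $V'$, and we would get
$0\neq\alpha(V')\subseteq\mfr{b}\cap V^\gamma$. Hence $\mfr{b}=0$.

\item
Let $S$ lie in a group of item (\ref{s3}). We first observe that each $\Z_p[\theta^{p^i}]$, $i\ges0$, is the ring of integers of a totally ramified extension of $\Q_p$.
This is clear under (a). Under (b) or (c), put $\mu=\theta^{p^k}$. The ring $\Z_p[\mu]$ is $\Z_p$ or $\Z_p[\zeta]$, it has uniformizer $\mu-1$, and $\mu^p\in\Z_p$.
This settles $i\ges k$. For $i<k$, the element $\theta^{p^i}-1$ is a root of $(1+X)^{p^{k-i}}-\mu$, which is Eisenstein over $\Z_p[\mu]$.

Now $S=\gen{t}\ltimes T$, where $T=S\cap\Z_p[\theta]^m\neq0$ and $t$ acts as $\theta^a$ for some nonzero $a\in\Z_p$.
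If $a$ has valuation $i$, then $T$ is a free module over $O=\Z_p[\theta^a]=\Z_p[\theta^{p^i}]$. With $\beta$ as in Remark \ref{rshift}, the formula
$\varphi(t^bv)=t^b\beta(v)$, for $b\in\Z_p$ and $v\in\beta^{-1}T$, defines a virtual endomorphism of $S$ of index $p$.
Since $\beta$ is expanding, the ideal $\mfr{b}$ meets the ideal $V=T\otimes\Q_p$ trivially, so it centralizes $V$.
But $\ad\log t$ acts on $V$ as $\log\theta^a\neq0$, so $V$ is its own centralizer. Hence $\mfr{b}=0$. \ep
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
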